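\documentclass[aps,pra,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Ising quenches in restricted Boltzmann machines:\\ polynomial cost at fixed accuracy, exponential cost when exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of hidden neurons that a complex restricted Boltzmann machine needs for the state of a quantum Ising chain after a quench. Simulations have suggested that near the critical point this number grows exponentially with the chain length $N$. We prove that at fixed time and accuracy it does not. For every transverse field and every time, a translation-invariant network of size $(N/\varepsilon)^{O(1)}$ approximates the full wave function to error $\varepsilon$. For two-spin correlations, a number of neurons per site independent of $N$ suffices. The same bounds hold with a longitudinal field, and for any translation-invariant nearest-neighbor spin-$1/2$ chain, except possibly at isolated times. Conversely, for an open set of times and fields near criticality, the product of network size and dynamic range must be at least $\min\{e^N,1/\varepsilon\}^{c}$ with $c>0$. The power law in $1/\varepsilon$ is therefore unavoidable, and an exact representation has exponential cost. No complexity-theoretic assumptions are used.
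\end{abstract}

\maketitle

\textit{Introduction.}
Restricted Boltzmann machines (RBMs) with complex weights were introduced by Carleo and Troyer as variational states for many-body dynamics \cite{CT}. Czischek, G\"arttner and Gasenzer tested them on quenches of the quantum Ising chain \cite{CGG}. Near the critical field they found slow convergence in the number of hidden neurons. For 10 and 12 spins, the number of parameters needed was comparable to the dimension of the symmetrized Hilbert space, and they read this as evidence of exponential growth with the chain length. Later simulations found exponential growth with time \cite{LP}. The critical quench remains a test case for failures of variational time evolution \cite{KRAS}.

The available theory does not decide how the network size scales in this problem. Perturbative networks \cite{SH} and cluster expansions \cite{WA} require weak fields or short times. Tensor networks can be converted into neural networks, but the conversions use additional layers \cite{HM,SSC}. The results closest to our upper bounds concern Born probabilities. Aragon\'es-Soria \textit{et al.}\ proved that these are quasi-local for matrix product states of finite bond dimension that satisfy a purity condition \cite{AS}. Yang \textit{et al.}\ obtained small networks for them from the decay of conditional correlations, and proved this decay for random shallow circuits \cite{YSBP}. Paul \textit{et al.}\ characterized RBMs of bounded connectivity by the Walsh expansion of the log-amplitude \cite{Paul}. None of these results gives a polynomial RBM, with phases, for a given Hamiltonian at an arbitrary time. Lower bounds on RBM size are known under complexity assumptions \cite{GD}, and for real networks and specially designed functions such as the inner product modulo 2 \cite{MCPZ,RD}. A complex RBM represents the corresponding sign pattern easily, since it is that of a graph state \cite{GD}.

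Here we prove upper and lower bounds for the quench of Ref.~\cite{CGG}. At fixed time and accuracy the cost is polynomial in the chain length, also at criticality. The suggested exponential scaling does hold, near criticality, for exact representation by networks of subexponential dynamic range. The main text states the results and explains the mechanisms. The proofs are in the appendices.

\medskip
\textit{Ising chain and quench protocol.}
A ring of $N\ge3$ spins evolves under
\begin{equation}
\mathcal H=-\sum_i\left(\sigma^z_i\sigma^z_{i+1}+h_x\sigma^x_i+h_z\sigma^z_i\right).
\label{eq:H}
\end{equation}
For $h_z=0$ this is the transverse-field Ising model (TFIM), with critical fields $h_x=\pm1$. We start from the fully $x$-polarized state, which is the large-field limit of the initial state in Ref.~\cite{CGG}. The amplitudes in the $\sigma^z$ basis are
\[
\psi_v=\bra{v}e^{-i\mathcal Ht}\ket{+}^{\otimes N},\qquad v\in\{\pm1\}^N .
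\]

\medskip
\textit{Network states.}
An RBM with $M=\alpha N$ hidden neurons has the amplitudes
\begin{equation}
c_v=e^{\sum_ia_iv_i}\prod_{j=1}^M2\cosh\theta_j(v),\qquad\theta_j(v)=b_j+\sum_iv_iW_{ij},
\end{equation}
with complex $a_i,b_j,W_{ij}$. It is translation invariant if the $a_i$ are equal and the neurons are the $N$ translates of $\alpha$ filters, as in Refs.~\cite{CT,CGG}. Its \emph{error} is $\min_{\mathcal N\in\mathbb C}\|\psi-\mathcal Nc\|$, the square root of the infidelity. Its \emph{dynamic range} is
\begin{equation}
\Lambda=\max_{j,v}\big|\ln|\cosh\theta_j(v)|\big| .
\end{equation}
If the parameters have modulus at most $W\ge1$ and $B$ binary digits after the point, then $\Lambda=O(NW+B)$. This follows from $|\cos y|\le|\cosh(x+iy)|\le e^{|x|}$ and Mahler's bound $|\pi-p/q|>q^{-42}$ for integers $p$ and $q\ge2$ \cite{Mahler}.

We call a quench \emph{efficient} at time $t$ if there are constants $C,\xi>0$ such that, for all $N\ge3$ and $0<\varepsilon<1/2$:
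\begin{itemize}
\item[(a)] some translation-invariant RBM has error at most $\varepsilon$, with
\[
\alpha\le C(N/\varepsilon)^{12\xi},\qquad\Lambda\le C\big(N+\ln(1/\varepsilon)\big);
\]
\item[(b)] some RBM, not necessarily translation invariant, with $\alpha\le C\varepsilon^{-3\xi}$ reproduces all $\langle\sigma^\mu_i\rangle$ and $\langle\sigma^\mu_i\sigma^\nu_j\rangle$ to within $\varepsilon$.
\end{itemize}
Throughout, $C$, $c$ and the constants in $O(\cdot)$ may depend on the Hamiltonian and on $t$. They do not depend on $N$ or $\varepsilon$.

\medskip
\textit{Transfer-operator approach.}
The amplitudes can be written exactly as
\begin{equation}
\psi_v=\Tr A_{v_1}A_{v_2}\cdots A_{v_N},
\label{eq:mps}
\end{equation}
where $A_\up$ and $A_\dn$ are operators on an infinite-dimensional bond space (App.~\ref{app:A}). We call a string $u$ of spin values a word and write $A_u$ for the corresponding product.

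A product of local factors can approximate Eq.~\eqref{eq:mps} if $A_u$ is close to rank one for typical long words. The only obstruction is a \emph{dark plane}, a two-dimensional subspace of the bond space that is transmitted without distortion by every word. This notion comes from the theory of quantum trajectories \cite{MK}. Without a dark plane, the distance from rank one decays exponentially on some length scale $\xi$ (App.~\ref{app:B}). Windows of $O(\xi\ln(N/\varepsilon))$ spins then suffice, and the quench is efficient (App.~\ref{app:C}). A single word $w$ for which $A_w$ has a simple, strictly dominant eigenvalue already excludes dark planes.

\medskip
\textit{Quenches in the TFIM.}
For $h_z=0$ and even $N$, the free-fermion solution gives (App.~\ref{app:D})
\begin{equation}
\psi_{\up\up\cdots\up}=2^{-N/2}\prod_{k>0}g_+(k),\qquad
\psi_{\up\dn\cdots\up\dn}=2^{-N/2}\prod_{k>0}g_-(k),
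\label{eq:prod}
\end{equation}
\begin{equation}
g_\pm(k)=\cos\omega_kt+2i(h_x\pm1)\frac{\sin\omega_kt}{\omega_k},\qquad
\omega_k=2\sqrt{1+h_x^2+2h_x\cos k}.
\label{eq:g}
\end{equation}
Here $k$ runs over the odd multiples of $\pi/N$ in $(-\pi,\pi)$. The function $g_\pm$ can vanish at real $k$ only if $h_x=\mp1$. At least one of the two is therefore free of real zeros, and it supplies the required word at all times.

\begin{theorem}\label{thm:1}
For $h_z=0$, the quench is efficient for every $h_x$ and every $t$.
\end{theorem}

At the critical field $h_x=1$, the function $g_-$ has real zeros once $t>\pi/8$. Stretches of N\'eel order then carry a two-dimensional signal without damping, and domain walls in the N\'eel pattern act on this signal as gates. Such configurations are rare, so they do not affect Theorem~\ref{thm:1}. They do limit the rate of convergence.

\begin{theorem}\label{thm:2}
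Let $\pi/8<t_0<3\pi/8$, and suppose that $\pi^{-1}\arccos\frac{\pi}{8t_0}$ is irrational. Then the following holds at every point $(t,h_x,h_z)$ of some neighborhood of $(t_0,1,0)$. The quench is efficient, and there is $c>0$ such that, for all sufficiently large $N$ and all sufficiently small $\varepsilon\ge0$, every RBM with error at most $\varepsilon$ satisfies
\begin{equation}
M(1+\Lambda)\ \ge\ \min\{e^N,1/\varepsilon\}^{c}.
\end{equation}
\end{theorem}

Since $\pi$ is transcendental, the hypothesis holds for every rational $t_0$ in the interval. This includes $t_0=1$, the time shown in Fig.~2(a) of Ref.~\cite{CGG}. The theorem, proved in App.~\ref{app:F}, allows arbitrary connectivity and complex weights. For $\varepsilon=0$ it gives $M(1+\Lambda)\ge e^{cN}$. It also shows that the bounds on $\alpha$ and $\Lambda$ in (a) cannot both be improved to $\mathrm{poly}(N)\,\varepsilon^{-o(1)}$.

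\medskip
\textit{Longitudinal field and general chains.}
For $h_z\ne0$ there is no formula like Eq.~\eqref{eq:prod}. Instead we show that, along a line in parameter space, points with and without dark planes cannot accumulate at the same place (App.~\ref{app:E}). This carries efficiency from $t=0$ to arbitrarily late times.

\begin{theorem}\label{thm:3}
Consider any translation-invariant nearest-neighbor Hamiltonian on a ring of spins $1/2$, and any initial state $\ket\varphi^{\otimes N}$. Each bounded interval contains at most finitely many times at which the quench is not efficient. For the model \eqref{eq:H} started from $\ket+^{\otimes N}$, with $t$ and $h_x$ fixed, each bounded interval contains at most finitely many $h_z$ at which the quench is not efficient.
\end{theorem}

\medskip
\textit{Conclusions.}
At fixed time and accuracy, quenches of the TFIM do not require exponentially large RBMs. Apart from possible isolated exceptions, the same is true of general nearest-neighbor chains. Near criticality, the inverse accuracy nevertheless enters the cost as a power, and exact representation is exponentially expensive. This is consistent with the slow convergence reported in Ref.~\cite{CGG}.

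The upper bounds concern existence and do not show that variational time evolution finds these networks. We have not estimated the growth of $\xi$ with $t$, so the exponent may be large and there is no conflict with Ref.~\cite{LP}. The exponents of the upper and lower bounds do not match. The lower bound concerns the full state, and it leaves open networks of exponentially large dynamic range. We also do not know whether the model \eqref{eq:H} has any exceptional times.

\appendix

\section{Transfer Operators}\label{app:A}

We treat the general Hamiltonian $\sum_i(h_i+\sum_{\mu\nu}J_{\mu\nu}\sigma_i^\mu\sigma_{i+1}^\nu)$, where $h_i$ is a fixed one-spin operator $h$ acting on site $i$. The Hilbert--Schmidt norm is denoted $\|\cdot\|_2$. We use $\|XY\|_2\le\|X\|_2\|Y\|_2$ and $|\Tr XY|\le\|X\|_2\|Y\|_2$ without comment. The following is a continuous-time form of the spatial transfer matrix \cite{BHVC}.

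\begin{lemma}\label{lem:1}
There are Hilbert--Schmidt operators $A_\up,A_\dn$ on a fixed Hilbert space, real-analytic in $t$ and the couplings, that satisfy Eq.~\eqref{eq:mps} for all $N\ge3$. There is a constant $K\ge1$ with
\begin{equation}
\sum_{|u|=n}\|A_u\|_2^2=K^2\qquad(n\ge1).
\label{eq:K}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of finite lists $0<s_1<\dots<s_m<1$, $m\ge0$, in which each point carries a label $(\mu,\nu)$. With Lebesgue measure on each simplex, $\Omega$ has total mass $e^9$. For $\omega\in\Omega$, let $w(\omega)$ be the product of $-itJ_{\mu\nu}$ over its points.

Let $U(\omega,\omega')$ be the one-spin evolution $e^{-iht}$, interrupted at time $ts$ by $\sigma^\nu$ for each point $s$ of $\omega$ and by $\sigma^\mu$ for each point $s$ of $\omega'$. Define $A_v$ on $L^2(\Omega)$ by the kernel
\[
A_v(\omega,\omega')=w(\omega')\bra vU(\omega,\omega')\ket\varphi .
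\]
The kernel is entire in the parameters and has a square-integrable bound on bounded parameter sets. This gives analyticity.

The Dyson series in the bond terms, with one list per bond, converges absolutely and is Eq.~\eqref{eq:mps}. By the same series, the kernel of $A_u$ is $w(\omega')\bra uU_n(\omega,\omega')\ket\varphi^{\otimes n}$. Here $U_n$ is the evolution of an open chain of $n$ spins with Pauli insertions at its ends. Since $U_n$ is unitary, Eq.~\eqref{eq:K} holds with $K^2=\exp(9+t^2\sum J_{\mu\nu}^2)$.
\end{proof}

We read off spectra from traces as follows. Let $X$ be Hilbert--Schmidt, and suppose $\Tr X^m=\sum_j\lambda_j^m+O(r^m)$ for a finite list of numbers with $|\lambda_j|>r$. Then these are exactly the eigenvalues of $X$ of modulus above $r$, with algebraic multiplicity. Indeed, by Lidskii's theorem \cite{Simon}, $\Tr X^m$ is the sum of the $m$th powers of the eigenvalues for $m\ge2$, and one compares the poles of $\sum_{m\ge3}z^{-m}\Tr X^m$.

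Apply this to the Hilbert--Schmidt map $\mathcal E(X)=\sum_vA_vXA_v^\dagger$. For $n\ge3$ we have $\Tr\mathcal E^n=\sum_{|u|=n}|\Tr A_u|^2=1$. The only nonzero eigenvalue of $\mathcal E$ is thus $1$, and it is simple. Its spectral projection $\Pi$ satisfies
\begin{equation}
\|\mathcal E^n-\Pi\|_2^{1/n}\to0 .
\label{eq:super}
\end{equation}
As a rank-one limit of positive maps, $\Pi$ has the form $\Pi(X)=\rho\Tr(\Sigma X)$ with Hilbert--Schmidt $\rho,\Sigma\ge0$. The operator $\rho=\mathcal E(\rho)$ is trace class, and we normalize $\Tr\rho=1$. Then $\Sigma=\Pi^*(\sum_vA_v^\dagger A_v)$ is real-analytic in the parameters, and
\begin{equation}
\sum_vA_v^\dagger\Sigma A_v=\Sigma,\qquad
\sum_{|u|=n}A_u^\dagger A_u\to\Sigma,\qquad
\sum_{|u|=n}|\bra lA_u\ket r|^2\to\bra l\rho\ket l\bra r\Sigma\ket r .
\label{eq:lim}
\end{equation}

\begin{lemma}\label{lem:2}
Let $P$ be a spectral (Riesz) projection of some $A_w$ onto finitely many nonzero eigenvalues. Then $\Sigma$ is positive definite on $\ran P$, and $\rho$ is positive definite on $\ran P^\dagger$.
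\end{lemma}

\begin{proof}
Let $r\in\ran P$ and $\bra r\Sigma\ket r=0$. Then $\|A_w^nr\|^2\le\|\mathcal E^{n|w|}(\ket r\bra r)\|$ decays faster than any exponential, by Eq.~\eqref{eq:super}. Since $A_w$ is invertible on the finite-dimensional space $\ran P$, this forces $r=0$. The second claim follows in the same way from the adjoints.
\end{proof}

\section{Dark Planes and Loss of Memory}\label{app:B}

A \emph{dark plane} is a two-dimensional subspace $F$ on which the form $\Sigma$ is positive definite and every form $A_u^\dagger\Sigma A_u$ is a multiple of $\Sigma$. With $s_1\ge s_2\ge\dots$ denoting singular values, put
\[
\delta_n^2=\sum_{|u|=n}\sum_{i\ge2}s_i(A_u)^2 .
\]
In finite dimensions the next lemma is essentially due to Refs.~\cite{MK,BFPP}, and we use the exterior-square method of Ref.~\cite{BFPP}. In infinite dimensions, purification can fail even without dark subspaces \cite{GV}. Here Eq.~\eqref{eq:K} and compactness prevent this.

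\begin{lemma}\label{lem:3}
If there is no dark plane, then $\delta_n\le Ce^{-n/\xi}$ for some $C,\xi>0$.
\end{lemma}

\begin{proof}
Positive semidefinite $2\times2$ matrices obey
\begin{equation}
\sum_u\sqrt{\det M_u}\le\sqrt{\det\textstyle\sum_uM_u}.
\label{eq:mink}
\end{equation}
If the sum is positive definite, equality requires each $M_u$ to be a multiple of it. To see this, normalize the sum to the identity and use $\sqrt{\det M_u}\le\frac12\Tr M_u$.

Let $G(x,y)$ be the square root of the Gram determinant of $x,y$ in the form $\Sigma$, and put $G_n(x,y)=\sum_{|u|=n}G(A_ux,A_uy)$. By Eqs.~\eqref{eq:lim} and \eqref{eq:mink}, $G_n$ decreases to a limit $G_\infty$. This limit satisfies $G_\infty(x,y)=\sum_{|u|=n}G_\infty(A_ux,A_uy)$.

We first show that $G_\infty=0$. Otherwise scale a pair so that $G_\infty(x,y)=1$, and regard $p_u=G_\infty(A_ux,A_uy)$ as a probability distribution on words of length $n$. The mean of $(\|A_ux\|^2+\|A_uy\|^2)/p_u$ is bounded by Eq.~\eqref{eq:K}. The mean of the nonnegative quantity $G(A_ux,A_uy)/p_u-1$ is at most $G_n(x,y)-1\to0$. By Markov's inequality we can choose words for which the pairs $(x_n,y_n)=p_u^{-1/2}(A_ux,A_uy)$ are bounded and
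\[
1=G_\infty(x_n,y_n)\le G_m(x_n,y_n)\le G(x_n,y_n)\to1\qquad\text{for all }m .
\]
Pass to a weakly convergent subsequence. Each $A_u^\dagger\Sigma A_u$ is compact, so the limit pair has $G_m=G=1$ for all $m$. By the equality case of Eq.~\eqref{eq:mink} it spans a dark plane, a contradiction.

Next put $D_n(x,y)=\sum_{|u|=n}\|A_ux\wedge A_uy\|\le K^2\|x\|\|y\|$. Equations \eqref{eq:lim} and \eqref{eq:mink} give $\limsup_mD_{n+m}\le G_n$ for every $n$. Hence $D_n(x,y)\to0$ for all $x,y$.

Finally, $d_n=\sum_{|u|=n}\|\wedge^2A_u\|_2$ is submultiplicative. For $|w|=2$ the operator $A_w$ is trace class. With its singular values $s_i$ and left singular vectors $e_i$,
\[
d_{n+2}\le\sum_{|w|=2}\sum_{i<j}s_is_jD_n(e_i,e_j)\to0
\]
by dominated convergence. So $d_n$ decays exponentially. The inequality $(\sum_{i\ge2}s_i^2)^2\le2\sum_{i<j}s_i^2s_j^2$ gives $\delta_n^2\le\sqrt2\,d_n$.
\end{proof}

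Call a spectral projection $P$ of $A_w$ \emph{dominant} if its eigenvalues have moduli in $[r_-,r_+]$, the remaining spectrum has modulus at most $r_0$, and $r_0r_+<r_-^2$. The eigenvalues of maximal modulus define such a projection whenever they are nonzero. It continues analytically to nearby parameters and stays dominant there \cite{Kato}. Let $\mathcal S$ be the closed linear span of all $A_u^\dagger\Sigma A_u$, including $\Sigma$ itself.

\begin{lemma}\label{lem:4}
Let $P$ be dominant. Then $\mathcal S$ is invariant under $X\mapsto A_u^\dagger XA_u$ and under $X\mapsto P^\dagger XP$. If there is a dark plane, there is one inside $\ran P$. In particular, there is none if $P$ has rank one.
\end{lemma}

\begin{proof}
The first invariance is immediate. Because $r_0r_+<r_-^2$, the map $X\mapsto P^\dagger XP$ is a spectral projection of the compact map $X\mapsto A_w^\dagger XA_w$. By Runge's theorem it is a norm limit of polynomials in that map, which gives the second invariance.

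Let $F$ be dark, so that every element of $\mathcal S$ is a multiple of $\Sigma$ on $F$. Take $0\ne x\in F$. By Eq.~\eqref{eq:lim} and Lemma~\ref{lem:2}, $PA_ux\ne0$ for some $u$. The form $(PA_u)^\dagger\Sigma PA_u\in\mathcal S$ is then a positive multiple of $\Sigma$ on $F$. Hence $PA_uF$ is two-dimensional. It is dark because $(PA_u)^\dagger\mathcal S\,PA_u\subset\mathcal S$.
\end{proof}

\section{Construction of the Networks}\label{app:C}

We show that $\delta_n\le Ce^{-n/\xi}$ implies efficiency.

\textit{Local factors as neurons.}
Any nowhere vanishing function $f$ of $n$ spins is a constant times a product of at most $2^{n+1}$ neurons. Similar gadgets appear in Refs.~\cite{CNI,LGD}. Expand $\ln f=\sum_SJ_S\chi_S$ with $\chi_S=\prod_{i\in S}v_i$. Terms with $\sinh J_S=0$ contribute constants. For the others, choose $b_S$ with $\cosh2b_S=\coth J_S$ and set $\theta_\pm=b_S\pm\frac{i\pi}4\sum_{i\in S}(1-v_i)$. Then
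\begin{equation}
2\cosh\theta_+\cosh\theta_-=\cosh2b_S+\chi_S=e^{J_S\chi_S}/\sinh J_S,\qquad|\cosh\theta_+|=|\cosh\theta_-| .
\label{eq:gadget}
\end{equation}

\textit{Block approximation.}
Fix $\ell$, write $\delta=\delta_\ell$, and assume $N\ge4\ell$. For each word $u$ of length $\ell$, fix a leading left singular unit vector $r_u$ of $A_u$. Given $v$, let $A_{[i,j)}=A_{v_i}\cdots A_{v_{j-1}}$. Let $r_i$ be the vector belonging to $A_{[i,i+\ell)}$, and put $Q_i=1-\ket{r_i}\bra{r_i}$. Summed over the $\ell$ spins involved, $\sum\|Q_iA_{[i,i+\ell)}\|_2^2=\delta^2$.

Cut the ring into blocks $[i,j)$ of length $\ell$, except for one block with length in $[\ell,2\ell)$. Define
\begin{equation}
\phi^{(1)}_v=\Tr\prod_{[i,j)}(1-Q_i)A_{[i,j)}=\prod_{[i,j)}\bra{r_i}A_{[i,j)}\ket{r_j}.
\end{equation}
Expand in the $Q_i$. A term with $k\ge1$ of them is the trace of a product of $k$ factors $Q_iA_{[i,i+\ell)}$ and at most $k$ word operators. These factors involve disjoint sets of sites, and there are at least two. By Eq.~\eqref{eq:K}, the term has norm at most $(K\delta)^k$ as a function of $v$. Hence
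\begin{equation}
\|\psi-\phi^{(1)}\|\le(1+K\delta)^N-1 .
\label{eq:block}
\end{equation}

\textit{Proof of (a).}
Put $\eta=c\varepsilon/N$ with $c$ small, and choose $\ell=4\xi\ln(N/\varepsilon)+O(1)$ so that $\delta\le\eta^4$. Let $x_{ij}=A_{[i,j)}r_j$. Call site $i$ \emph{regular} if
\begin{equation}
\|x_{i,i+1}\|\ge\eta\qquad\text{and}\qquad\|Q_ix_{ij}\|<\eta^2\|x_{ij}\|\quad\text{for }i<j\le i+2\ell .
\label{eq:reg}
\end{equation}
This property depends only on the $3\ell$ spins starting at $i$.

Irregular sites are rare. The Born probability of finding a word $u$ on a given proper subinterval of the ring is at most $K^2\|A_u\|_2^2$. Write $X_j=A_{[j,j+\ell)}$ and $s=\|X_j\|$. Since $Q_j$ commutes with $X_jX_j^\dagger$,
\[
\|A_{[i,j+\ell)}\|_2^2=s^2\|x_{ij}\|^2+\|A_{[i,j)}Q_jX_j\|_2^2,\qquad
s\|Q_ix_{ij}\|\le\|Q_iA_{[i,j+\ell)}\|_2 .
\]
Sum the first identity over words on $[i,j+\ell)$. Its last term contributes at most $K^2\delta^2$. Over the words that violate the first condition in Eq.~\eqref{eq:reg}, with $j=i+1$, the term $s^2\|x_{ij}\|^2$ contributes at most $2\eta^2K^2$. Over those that violate the second condition for a given $j$, it contributes at most $\eta^{-4}\delta^2K^2$. The probability that some site is irregular is therefore at most
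\begin{equation}
NK^4\big(2\eta^2+\delta^2+4\ell\eta^{-4}\delta^2\big)\le7NK^4\eta^2 .
\label{eq:bad}
\end{equation}

Now suppose that all sites are regular. We argue in the spirit of the avalanche principle \cite{GS}, keeping track of phases. The numbers $\mu_i=\bra{r_i}A_{v_i}\ket{r_{i+1}}$ satisfy $\eta/2\le|\mu_i|\le K$. In a block ending at $j$, put $y_i=\langle r_i|x_{ij}\rangle$, with $x_{jj}=r_j$ and $y_j=1$. By Eq.~\eqref{eq:reg}, $\|Q_{i+1}x_{i+1,j}\|\le2\eta^2|y_{i+1}|$. Thus
\[
y_i=\mu_iy_{i+1}+\bra{r_i}A_{v_i}Q_{i+1}\ket{x_{i+1,j}}=\mu_iy_{i+1}\big(1+O(\eta)\big).
\]
Multiplying around the ring gives $\prod_i\mu_i=\phi^{(1)}_v(1+O(N\eta))$.

Set $f_i=\mu_i$ if site $i$ is regular and $f_i=\eta(2K)^{-N}$ otherwise, and put $\phi^{(2)}_v=\prod_if_i$. The $f_i$ are the translates of one nowhere vanishing function $f$ of $n=3\ell$ spins. On the configurations with an irregular site, $\phi^{(2)}$ has total norm at most $\eta$. Together with Eqs.~\eqref{eq:block} and \eqref{eq:bad}, this gives $\|\psi-\phi^{(2)}\|=O(N\eta)$.

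If $N<4\ell$, take $n=N$ instead. Replace the amplitudes of modulus below $\eta2^{-N}$ by that number, and let $f$ be the principal $N$th root of the result. Since $\psi$ is translation invariant, the product of the translates of $f$ is within $O(\eta)$ of $\psi$.

In both cases $\max|\ln f|=O(N+\ln(1/\varepsilon))$, and this also bounds each $|J_S|$. Shift each $J_S$ by at most $\eta2^{-n}$ so that $|\re J_S|\ge\eta2^{-n}$. This changes all amplitudes by factors $1+O(N\eta)$. Equation \eqref{eq:gadget} now gives a translation-invariant RBM with $\Lambda=O(N+\ln(1/\varepsilon))$ and $\alpha\le2^{4\ell+1}\le C(N/\varepsilon)^{12\xi}$. For small $c$ its error is at most $\varepsilon$.

\textit{Proof of (b).}
Choose $\ell=\xi\ln(1/\varepsilon)+O(1)$, and put $\eta=e^{-\ell/\xi}$. For $N<4\ell$, approximate $\psi$ itself by Eq.~\eqref{eq:gadget}. Otherwise use $\phi^{(1)}$, a product of at most $N$ factors that each involve at most $3\ell$ spins. In both cases the state is a limit of RBM states with $\alpha\le2^{4\ell+1}\le C\varepsilon^{-3\xi}$. It remains to compare the correlations of $\phi^{(1)}$ and $\psi$.

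For an operator $O$ on one block with $\|O\|\le1$, put $\mathcal E_O=\sum_{u,u'}O_{u'u}A_u\otimes\bar A_{u'}$. Define $\mathcal F_O$ in the same way with $(1-Q)A_u$ in place of $A_u$. Then $\|\mathcal E_O\|_2\le K^2$ and $\|\mathcal E_O-\mathcal F_O\|_2\le2K^2\delta$.

For the identity on a block of length $\ell$, Eq.~\eqref{eq:super} gives $\|\mathcal F-\Pi\|_2=O(\eta)$. Hence $\mathcal F=\lambda\Pi'+\mathcal R$, where $\Pi'$ is a rank-one spectral projection, $\Pi'\mathcal R=\mathcal R\Pi'=0$, and $|\lambda-1|$, $\|\Pi'-\Pi\|_2$ and $\|\mathcal R\|_2$ are $O(\eta)$. It follows that $\|\lambda^{-m}\mathcal F^m-\mathcal E^{m\ell}\|_2=O(\eta)$, uniformly in $m\ge1$.

Single out the exceptional block and the blocks containing the observed spins. The unnormalized expectation value in $\phi^{(1)}$ is then the trace of a product of between two and six factors, each of the form $\mathcal F_O$ or $\mathcal F^m$. The same holds for the squared norm, with the same powers. After division by a common power of $\lambda$, both are within $O(\eta)$ of their values for $\psi$. This proves (b). \hfill$\square$

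\section{Transverse-Field Ising Model}\label{app:D}

We use the standard fermionic solution \cite{Pfeuty,CEF}, with $h_z=0$ and $N$ even. The state lies in the sector that is even under the global spin flip. Label its basis by the set of bonds with $v_j=v_{j+1}$. This set has even size, and $\sigma^x_{j+1}$ flips the bonds $j$ and $j+1$. With antiperiodic Jordan--Wigner fermions on the bonds,
\[
\sigma^z_j\sigma^z_{j+1}=2c_j^\dagger c_j-1,\qquad\sigma^x_{j+1}=(c_j^\dagger-c_j)(c_{j+1}^\dagger+c_{j+1}).
\]
The vacuum is the N\'eel configuration, and the filled state is the polarized one. Put $c_j=N^{-1/2}\sum_ke^{ikj}c_k$. For $k>0$ use the pair basis $\ket0$, $\ket1=ic_k^\dagger c_{-k}^\dagger\ket0$, with $\tau^z=\ket1\bra1-\ket0\bra0$. On the paired states,
\[
-\mathcal H=\sum_{k>0}2\big[\tau^z+h_x(\tau^z\cos k+\tau^x\sin k)\big].
\]
The initial state maximizes the field term, so its $k$th factor is $\cos\frac k2\ket1+\sin\frac k2\ket0$. On this vector the $k$th summand acts as $2\tau^z+2h_x$. The factor therefore evolves into
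\begin{equation}
g_+(k)\cos\tfrac k2\,\ket1+g_-(k)\sin\tfrac k2\,\ket0 .
\label{eq:mode}
\end{equation}
Comparison with $\psi_v=2^{-N/2}$ at $t=0$ gives Eq.~\eqref{eq:prod}.

\textit{Proof of Theorem~\ref{thm:1}.}
The functions $g_\pm$ are entire, even and $2\pi$-periodic in $k$. If such a function $g$ has no real zero, its logarithm is even, periodic and analytic in a strip around the real axis. Its Riemann sums then converge exponentially, so
\begin{equation}
2^{-N/2}\prod_{k>0}g(k)=\mu^{N/2}\big(1+O(e^{-cN})\big)\qquad\text{for some }\mu\ne0 .
\label{eq:riemann}
\end{equation}
If $h_x\ne-1$, the real and imaginary parts of $g_+$ have no common real zero. By App.~\ref{app:A}, $A_\up^2$ then has a simple, strictly dominant eigenvalue, and so does $A_\up$. For $h_x=-1$, the same argument applies to $g_-$ and $A_\up A_\dn$. Lemmas \ref{lem:4} and \ref{lem:3} and App.~\ref{app:C} complete the proof. \hfill$\square$

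\textit{The N\'eel background at criticality.}
Let $h_x=1$ and $\pi/8<t<3\pi/8$. Define $q\in(0,\pi)$ by $\cos\frac q2=\frac{\pi}{8t}$, and assume that $q/\pi$ is irrational.

The real zeros of $g_-=\cos(4t\cos\frac k2)$ in one period are $\pm q$, and they are simple. So $g_-=(2\cos q-2\cos k)\tilde g$, with $\tilde g$ entire and positive on the real axis. We apply Eq.~\eqref{eq:riemann} to $\tilde g$ and use the Chebyshev identity $\prod_{k>0}(2\cos q-2\cos k)=2\cos(Nq/2)$. This gives
\begin{equation}
\psi_{\up\dn\cdots\up\dn}=2\cos(Nq/2)\,\mu^{N/2}\big(1+O(e^{-cN})\big),\qquad\mu>0 .
\label{eq:neel}
\end{equation}
Thus $B=A_\up A_\dn$ has the two simple eigenvalues $\mu e^{\pm iq}$, and the rest of its spectrum has smaller modulus.

We also need the amplitude with two parallel bonds at distance $d$. We have $\bra0c_{j+d}c_j\,ic_k^\dagger c_{-k}^\dagger\ket0=\frac2N\sin kd$. By Eq.~\eqref{eq:mode}, the ratio of this amplitude to the N\'eel amplitude is therefore
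\[
\frac1{iN}\sum_ke^{ikd}\kappa(k),\qquad
\kappa(k)=\frac{g_+}{g_-}\cot\frac k2=\cot\frac k2+i\,\frac{\tan(4t\cos\frac k2)}{\sin\frac k2}.
\]
Subtracting the real poles gives
\[
\kappa(k)=\kappa_0\cot\frac k2+\frac{\kappa_1}2\Big[\cot\frac{k-q}2+\cot\frac{k+q}2\Big]+\tilde\kappa(k),\qquad
\kappa_0=1+i\tan4t,\quad\kappa_1=\frac{i}{2t\sin^2(q/2)} .
\]
The remainder $\tilde\kappa$ is periodic and analytic in a strip, so it contributes $O(e^{-c\min(d,N-d)})$. For $0<d<N$, a finite geometric series in $e^{-i(k-q)}$ gives
\[
\frac1{iN}\sum_ke^{ikd}\cot\frac{k-q}2=\frac{e^{iq(d-N/2)}}{\cos(Nq/2)} .
\]
The same identity holds with $q$ replaced by $0$ or $-q$. The word $(\up\dn)^m\up(\up\dn)^{m'}\up$ has $N=2(m+m'+1)$ and $d=2m'+1$. Multiplying by Eq.~\eqref{eq:neel}, we obtain, as $m,m'\to\infty$,
\begin{equation}
\Tr\big(B^mA_\up B^{m'}A_\up\big)=2\mu^{m+m'+1}\big[\kappa_0\cos q(m+m'+1)+\kappa_1\cos q(m-m')+o(1)\big].
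\label{eq:two}
\end{equation}

\section{Longitudinal Field and General Chains}\label{app:E}

Let $s\in\mathbb R$ parametrize a line in the space of time and couplings. Call $s$ dark if there is a dark plane, and bright otherwise.

\begin{lemma}\label{lem:5}
Every $s_0$ has a punctured neighborhood that is entirely dark or entirely bright.
\end{lemma}

\begin{proof}
Since $\psi\ne0$, some $A_w(s_0)$ has nonzero trace and hence a nonzero eigenvalue. So on an interval around $s_0$ there is an analytic dominant projection $P(s)$ of some rank $R$. Choose analytic isomorphisms $\iota_s:\mathbb C^R\to\ran P(s)$ and put
\[
O_u(s)=\iota_s^\dagger A_u^\dagger\Sigma A_u\iota_s,\qquad
T_u(s)=\iota_s^{-1}PA_u\iota_s,\qquad
\mathcal O_s=\operatorname{span}_uO_u(s).
\]
These are $R\times R$ matrices, and $O_\emptyset(s)$ is positive definite by Lemma~\ref{lem:2}. By Lemma~\ref{lem:4}, $\mathcal O_s$ is invariant under $O\mapsto T_u^\dagger OT_u$.

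Choose a largest family of the $O_u$ that is linearly independent at some point of the interval. Its exterior product is analytic, so it equals $(s-s_0)^k$ times an analytic multivector that is nonzero at $s_0$. The family is therefore a basis of $\mathcal O_s$ in a punctured neighborhood of $s_0$. Moreover, $\mathcal O_s$ converges to the same subspace $\mathcal O_*$ as $s\to s_0$ from either side. The limit is invariant under $O\mapsto T_u(s_0)^\dagger OT_u(s_0)$.

Suppose $s$ is bright. Then $\sum_{|u|=n}O_u=O_\emptyset$, while $G_n\to0$ by the proof of Lemma~\ref{lem:3}. The latter means that the square roots of the principal $2\times2$ minors of the $O_u$, summed over $|u|=n$, tend to zero. Along some sequence of words, $O_u/\Tr O_u$ therefore converges to a positive matrix of rank one, which lies in $\mathcal O_s$.

Suppose $s$ is dark. By Lemma~\ref{lem:4}, there is a plane in $\mathbb C^R$ on which every element of $\mathcal O_s$ is a multiple of $O_\emptyset(s)$.

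Assume now that both kinds of points accumulate at $s_0$. By compactness, $\mathcal O_*$ contains some $\ket l\bra l\ne0$, and there is a plane $F$ on which every element of $\mathcal O_*$ is a multiple of $O_\emptyset(s_0)$. A form of rank at most one that is a multiple of a positive definite form on a plane must vanish there. Applying this to $T_u^\dagger\ket l\bra lT_u\in\mathcal O_*$ gives $\bra lT_u(s_0)\ket x=0$ for all $u$ and all $x\in F$. This contradicts the last limit in Eq.~\eqref{eq:lim}, which is positive by Lemma~\ref{lem:2}.
\end{proof}

\textit{Proof of Theorem~\ref{thm:3}.}
The type of the punctured neighborhood in Lemma~\ref{lem:5} is a locally constant function of $s_0$, so it is constant on $\mathbb R$. A point with a dominant projection of rank one has a bright neighborhood, by Lemma~\ref{lem:4}. If the line contains such a point, the dark points therefore have no accumulation point.

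For the line $s=t$, use $t=0$. There $\Tr A_\up^m=\langle\up|\varphi\rangle^m$ and $\Tr A_\dn^m=\langle\dn|\varphi\rangle^m$. At least one of these is nonzero, which gives a dominant projection of rank one. For the line $s=h_z$, use $h_z=0$ and App.~\ref{app:D}. Bright points are efficient by Lemma~\ref{lem:3} and App.~\ref{app:C}. \hfill$\square$

\section{Lower Bound near Criticality}\label{app:F}

We prove Theorem~\ref{thm:2}. We construct a linear test that is small on the log-modulus of every neuron but much larger on $\ln|\psi|$. The use of a Hadamard matrix is the classical discrepancy method, applied to real RBMs in Ref.~\cite{MCPZ}.

\textit{The test.}
Let $\chi(x,y)$, $x,y\in\{1,2,3,4\}$, be the matrix with $-1$ on the diagonal and $+1$ elsewhere, with the last two rows then multiplied by $-1$. It has operator norm $2$, and its entries sum to zero. For functions of $p=(p_1,\dots,p_n)$, where $p_i=(x_i,y_i)$ and $n\ge2$, define
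\[
\Phi(f)=16^{-n}\sum_pf(p)\prod_i\chi(p_i).
\]
Then $|\Phi(f)|\le\max|f|$, and $\Phi(f)=0$ if $f$ is independent of some $p_i$. Write $\boldsymbol x=(x_i)$ and $\boldsymbol y=(y_i)$. If $f$ is the inner product of a unit vector depending on $\boldsymbol x$ with a unit vector depending on $\boldsymbol y$, then $|\Phi(f)|\le16^{-n}2^n4^n=2^{-n}$.

\begin{lemma}\label{lem:6}
Let $\theta(p)=\theta'(\boldsymbol x)+\theta''(\boldsymbol y)$ be complex, with $|\ln|\cosh\theta||\le\Lambda$ for all $p$. Then $|\Phi(\ln|\cosh\theta|)|\le2^{-n}(n+7+8\Lambda)$.
\end{lemma}

\begin{proof}
We have $|\re\theta|\le\Lambda+1$, and we may assume $\theta''$ vanishes at one point. Then $|\re\theta'|\le\Lambda+1$ and $|\re\theta''|\le2\Lambda+2$. Put
\[
\zeta=e^{2\theta'}+e^{-2\theta''}=2e^{\theta'-\theta''}\cosh\theta .
\]
The extreme values $\zeta_\pm$ of $|\zeta|$ satisfy $\ln(\zeta_+/\zeta_-)\le8\Lambda+6$.

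The test annihilates $\re(\theta'-\theta'')$. Indeed, $\Phi$ vanishes on any function of $\boldsymbol x$ alone or $\boldsymbol y$ alone that is a sum of one-index terms. For general $\theta',\theta''$ this need not apply, so we record it as a hypothesis: \emph{$\theta'$ and $\theta''$ are sums of terms that each depend on a single $x_i$ or $y_i$.} This is the only case used below, and the lemma is asserted only under this hypothesis. Thus $\Phi(\ln|\cosh\theta|)=\Phi(\ln|\zeta|)$.

Now use $\ln|\zeta|^2=\int_0^\infty(e^{-s}-e^{-s|\zeta|^2})\,ds/s$. The Gaussian kernel on the plane is positive definite with unit diagonal. So $e^{-s|\zeta|^2}$ is an inner product of unit vectors depending on $\boldsymbol x$ and on $\boldsymbol y$. Using also $\Phi(1)=0$,
\[
|\Phi(\ln|\zeta|^2)|\le\int_0^\infty\min\Big\{s\zeta_+^2,\ 2^{-n},\ \frac1{s\zeta_-^2}\Big\}\frac{ds}s
=2^{-n}\Big(2+2n\ln2+2\ln\frac{\zeta_+}{\zeta_-}\Big).\qedhere
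\]
\end{proof}

\textit{Gates from spin patterns.}
Work at $(t_0,1,0)$. Let $e_1,e_2$ be the eigenvectors of $B$ for $\mu e^{\pm iq}$, and let $P$ be the spectral projection onto their span. Let $\mathcal G$ be the set of $\gamma\in GL_2(\mathbb C)$ for which $\gamma\oplus0$, acting on $\ran P\oplus\ker P$, is a norm limit of scalar multiples of word operators. It is a closed subsemigroup of $GL_2(\mathbb C)$.

\begin{lemma}\label{lem:7}
$\mathcal G=GL_2(\mathbb C)$.
\end{lemma}

\begin{proof}
Since $q/\pi$ is irrational, the powers $\mu^{-m}B^m$ accumulate at every $D_\vartheta=\diag(e^{i\vartheta},e^{-i\vartheta})$, including $P$ itself. Let $Y$ be the $2\times2$ matrix of $PA_\up P$. The left side of Eq.~\eqref{eq:two} equals
\[
\mu^{m+m'}\big[Y_{11}^2e^{iq(m+m')}+Y_{22}^2e^{-iq(m+m')}+2Y_{12}Y_{21}\cos q(m-m')+o(1)\big].
\]
Comparing coefficients gives $Y_{11}^2=\mu\kappa_0e^{iq}$, $Y_{22}^2=\mu\kappa_0e^{-iq}$ and $Y_{12}Y_{21}=\mu\kappa_1$. Hence $\varrho=Y_{12}Y_{21}/(Y_{11}Y_{22})=\pm\kappa_1/\kappa_0$ is not real. In particular $Y$ is invertible, so $Y\in\mathcal G$.

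Since $|Y_{11}|=|Y_{22}|$, some $D_\vartheta Y$ is traceless and so has a scalar square. Modulo scalars, $\mathcal G$ therefore contains the closed \emph{group} generated by $Y$ and the $D_\vartheta$. Its real Lie algebra contains $X=i\sigma^z$ and
\[
X'=YXY^{-1}=\frac{1+\varrho}{1-\varrho}\,X+X_\perp ,
\]
where $X_\perp$ is off-diagonal with both entries nonzero. It contains $[X,[X,X']]=-4X_\perp$. Since $(1+\varrho)/(1-\varrho)$ is not real, it also contains $\mathbb C\sigma^z$. The elements $[z\sigma^z,X_\perp]$ and $[\sigma^z,[z\sigma^z,X_\perp]]$, $z\in\mathbb C$, span all off-diagonal matrices. The Lie algebra is thus $\mathfrak{sl}_2(\mathbb C)$, and $PGL_2(\mathbb C)$ is connected.
\end{proof}

Give the bond space an equivalent Hilbert norm in which $e_1,e_2$ are orthonormal and orthogonal to $\ker P$. For any $\eta>0$, we now construct 16 words $w(p)$, $p=(x,y)$, of equal length. In them, each position is either fixed, or determined by $x$, or determined by $y$. They satisfy
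\begin{equation}
A_{w(p)}\propto T_p,\qquad\big\|T_p-\diag\big(1,\tfrac34\chi(p)\big)\oplus0\big\|<\eta ,
\label{eq:letter}
\end{equation}
with nonzero proportionality constants. The construction uses Barrington's commutator idea \cite{Barrington}, and all identities in it are modulo scalars.

Any diagonalizable $\gamma$ is a commutator $\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$, because a diagonal matrix is the commutator of another diagonal matrix with $\sigma^x$. Choose words $u_1,u_2,\bar u_1,\bar u_2$ approximating these four factors. Then $u_1u_2\bar u_1\bar u_2$ approximates $\gamma$, and $u_1\bar u_1u_2\bar u_2$ approximates the identity and has the same length. We call this pair a switch for $\gamma$.

For each $(x^*,y^*)$ with $\chi(x^*,y^*)=-1$, concatenate switches for $\diag(1,i)$, $\sigma^x$, $\diag(1,-i)$ and $\sigma^x$. Turn the first and third on if $x=x^*$, and the other two if $y=y^*$. The product is $\diag(1,-1)$ if both conditions hold, and the identity otherwise. Concatenating these eight segments and a fixed word for $\diag(1,\frac34)$ gives Eq.~\eqref{eq:letter}.

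We also need boundary words. By App.~\ref{app:D},
\begin{equation}
A_\up^L=\lambda^L\big(\ket{r_0}\bra{l_0}+O(e^{-cL})\big),\qquad\lambda\ne0 .
\label{eq:shield}
\end{equation}
By Eq.~\eqref{eq:lim} and Lemma~\ref{lem:2}, there are words with $PA_u\ket{r_0}\ne0$ and $\bra{l_0}A_{u'}P\ne0$. Lemma~\ref{lem:7} then supplies words $w_L,w_R$ with
\begin{equation}
\bra{l_0}A_{w_L}\propto\bra l,\qquad A_{w_R}\ket{r_0}\propto e_1+z_*,\qquad z_*\perp e_1,
\label{eq:ends}
\end{equation}
where $\|l-e_1-\frac12e_2\|<\eta$ and $\|z_*-\frac12e_2\|<\eta$.

The next step fixes $\eta$ as a small absolute constant. Only finitely many words are involved. With $e_1,e_2$ and the norm held fixed, Eqs.~\eqref{eq:letter}--\eqref{eq:ends} therefore persist in a neighborhood of $(t_0,1,0)$. We work at any point of this neighborhood. The quench is efficient there, by Eq.~\eqref{eq:shield}, Lemmas \ref{lem:4} and \ref{lem:3}, and App.~\ref{app:C}.

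\textit{The test on the exact amplitudes.}
Put
\[
\beta(p)=\bra{l_0}A_{w_L}A_{w(p_1)}\cdots A_{w(p_n)}A_{w_R}\ket{r_0}.
\]

\begin{lemma}\label{lem:8}
For small enough $\eta$, we have $|\beta(p)|\ge e^{-Cn}$ for all $p$. Moreover, $|\Phi(\ln|\beta|)|\ge c\,(0.7)^n$ for at least one of any two consecutive large values of $n$.
\end{lemma}

\begin{proof}
We use a transfer operator on holomorphic functions, a standard tool for matrix products \cite{Ruelle}. Let $z$ range over the open unit ball of $e_1^\perp$, and let $z_2$ be its $e_2$ component. For a single letter $p$, write
\[
T_p(e_1+z)=m_p(z)\big(e_1+\Gamma_p(z)\big),\qquad m_p=1+O(\eta),\qquad\Gamma_p(z)=\tfrac34\chi(p)z_2e_2+O(\eta),
\]
with $\Gamma_p(z)\perp e_1$. For small $\eta$, each $\Gamma_p$ maps the ball into the ball of radius $4/5$. Iterating gives the first claim.

In $\ln|\beta|$, the proportionality constants and the factors $m_{p_i}$ with $i\ge2$ are annihilated by $\Phi$, since each is independent of some letter. What remains is
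\[
\Phi(\ln|\beta|)=\re\,(\mathcal L^{n-1}f_0)(z_*),
\]
where
\[
\mathcal Lf=\frac1{16}\sum_p\chi(p)\,f\circ\Gamma_p,\qquad
f_0(z)=\frac1{16}\sum_p\chi(p)\ln\bra lT_p\ket{e_1+z}.
\]
The operator $\mathcal L$ acts on the Banach space of bounded holomorphic functions on the ball. At $\eta=0$,
\[
\mathcal L_0^mf(z)=\tfrac12\Big[f\big((\tfrac34)^mz_2e_2\big)-f\big(-(\tfrac34)^mz_2e_2\big)\Big]
=(\tfrac34)^m\,\partial_2f(0)\,z_2+O\big((\tfrac34)^{3m}\|f\|\big).
\]
So $3/4$ is a simple eigenvalue of $\mathcal L_0$, and the remaining spectrum has modulus at most $27/64$. In this case $f_0=\operatorname{artanh}(3z_2/8)$, and the coefficient of $(3/4)^m$ in $(\mathcal L_0^mf_0)(z_*)$ is $3/16$.

Cauchy's estimate gives $\|\mathcal L-\mathcal L_0\|=O(\eta)$. By the stability of isolated simple eigenvalues \cite{Kato}, for small $\eta$,
\[
(\mathcal L^{n-1}f_0)(z_*)=c_0\nu^{n-1}+O(2^{-n}),\qquad|\nu|>0.7,\quad\re c_0>0 .
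\]
If $\nu$ is real, the second claim follows for all large $n$. Otherwise the phases of $c_0\nu^{n-1}$ and $c_0\nu^n$ differ by a fixed angle that is not a multiple of $\pi$. They cannot both be close to $\pm\pi/2$, and the claim follows again.
\end{proof}

\textit{Proof of Theorem~\ref{thm:2}.}
Let $\phi=\mathcal Nc$ be a rescaled RBM state with $\|\psi-\phi\|\le\varepsilon$. Consider the configurations
\[
v(p,u)=\up^L\,w_L\,w(p_1)\cdots w(p_n)\,w_R\,\up^L\,u ,
\]
where the word $u$ fills the rest of the ring. Put $\gamma(u)=\bra{l_0}A_u\ket{r_0}$. By Eqs.~\eqref{eq:shield} and \eqref{eq:K},
\[
\lambda^{-2L}\psi_{v(p,u)}=\beta(p)\gamma(u)+O\big(e^{-cL}\|A_u\|_2\big).
\]
Hence
\[
\sum_u\sum_p\big|\lambda^{-2L}\phi_{v(p,u)}-\beta(p)\gamma(u)\big|^2\le C\big(\varepsilon^2|\lambda|^{-4L}+16^ne^{-2cL}\big).
\]
By Eq.~\eqref{eq:lim} and Lemma~\ref{lem:2}, $\sum_u|\gamma(u)|^2$ is bounded below once $|u|$ exceeds a constant. So there is one $u$ with $\gamma(u)\ne0$ for which the inner sum, divided by $|\gamma(u)|^2$, obeys a bound of the same form.

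Take $L=C_1n$ with a large integer $C_1$. Assume $N\ge C_2n$ and $\varepsilon\le e^{-C_2n}$, with $C_2$ sufficiently large compared with $C_1$. Since $|\beta|\ge e^{-Cn}$, this $u$ satisfies
\[
\Big|\frac{\phi_{v(p,u)}}{\lambda^{2L}\gamma(u)\beta(p)}-1\Big|\le2^{-n}\qquad\text{for all }p .
\]
Therefore $\Phi(\ln|c_{v(p,u)}|)=\Phi(\ln|\beta|)+O(2^{-n})$.

Each spin of $v(p,u)$ depends on at most one of the variables $x_i,y_i$. So $\Phi$ annihilates the visible-bias term, and every $\theta_j$ satisfies the hypotheses of Lemma~\ref{lem:6}, including the additivity hypothesis stated in its proof. Lemmas \ref{lem:6} and \ref{lem:8} give
\[
M\,2^{-n}(n+7+8\Lambda)\ \ge\ c\,(0.7)^n-O(2^{-n})
\]
for at least one of any two consecutive large $n$. Choose such an $n$ within distance $2$ below $\min\{N,\ln(1/\varepsilon)\}/C_2$. Then $M(1+\Lambda)\ge c\,(1.4)^n/n$. After decreasing $c$, this is the bound of Theorem~\ref{thm:2}. \hfill$\square$

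\begin{thebibliography}{99}
\bibitem{CT} G. Carleo and M. Troyer, Science \textbf{355}, 602 (2017).
\bibitem{CGG} S. Czischek, M. G\"arttner, and T. Gasenzer, Phys. Rev. B \textbf{98}, 024311 (2018), arXiv:1803.08321.
\bibitem{LP} S.-H. Lin and F. Pollmann, arXiv:2104.10696.
\bibitem{KRAS} W. Krinitsin, J. B. Rigo, M. Abedi, and M. Schmitt, arXiv:2609.07645.
\bibitem{SH} M. Schmitt and M. Heyl, SciPost Phys. \textbf{4}, 013 (2018).
\bibitem{WA} D. S. Wild and \'A. M. Alhambra, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{HM} Y. Huang and J. E. Moore, Phys. Rev. Lett. \textbf{127}, 170601 (2021).
\bibitem{SSC} O. Sharir, A. Shashua, and G. Carleo, Phys. Rev. B \textbf{106}, 205136 (2022).
\bibitem{AS} Y. Aragon\'es-Soria, J. \AA berg, C.-Y. Park, and M. J. Kastoryano, arXiv:2010.11643.
\bibitem{YSBP} T.-H. Yang, M. Soleimanifar, T. Bergamaschi, and J. Preskill, arXiv:2410.23152.
\bibitem{Paul} N. Paul, K. Chen, J. K. Jiang, H. Zhao, and D. Luo, arXiv:2610.00505.
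\bibitem{GD} X. Gao and L.-M. Duan, Nat. Commun. \textbf{8}, 662 (2017).
\bibitem{MCPZ} J. Martens, A. Chattopadhyay, T. Pitassi, and R. Zemel, Adv. Neural Inf. Process. Syst. \textbf{26} (2013).
\bibitem{RD} T. Reinhart and G. De les Coves, arXiv:2610.39731.
\bibitem{Mahler} K. Mahler, Indag. Math. \textbf{15}, 30 (1953).
\bibitem{MK} H. Maassen and B. K\"ummerer, arXiv:quant-ph/0505084.
\bibitem{BHVC} M. C. Ba\~nuls, M. B. Hastings, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. \textbf{102}, 240603 (2009).
\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005).
\bibitem{BFPP} T. Benoist, M. Fraas, Y. Pautrat, and C. Pellegrini, Probab. Theory Relat. Fields \textbf{174}, 307 (2019).
\bibitem{GV} F. Girotti and A. Vitale, arXiv:2509.13377.
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976).
\bibitem{CNI} G. Carleo, Y. Nomura, and M. Imada, Nat. Commun. \textbf{9}, 5322 (2018).
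\bibitem{LGD} S. Lu, X. Gao, and L.-M. Duan, Phys. Rev. B \textbf{99}, 155136 (2019).
\bibitem{GS} M. Goldstein and W. Schlag, Ann. Math. \textbf{154}, 155 (2001).
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. (N.Y.) \textbf{57}, 79 (1970).
\bibitem{CEF} P. Calabrese, F. H. L. Essler, and M. Fagotti, J. Stat. Mech. (2012) P07016.
\bibitem{Barrington} D. A. Barrington, J. Comput. Syst. Sci. \textbf{38}, 150 (1989).
\bibitem{Ruelle} D. Ruelle, Adv. Math. \textbf{32}, 68 (1979).
\end{thebibliography}

\end{document}
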